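\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BSD}{\mathrm{BSD}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\inv}{\mathrm{inv}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pp}{\mathfrak{p}}
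\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\title{Signs of twisted L-values of elliptic curves and the Cassels--Tate pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a rational elliptic curve $E$ of analytic rank zero and a cubic character $\chi$, the Birch--Swinnerton-Dyer conjecture predicts the algebraic L-value $\LLL(E,\chi)$ only up to a sign. This sign was known when $\LLL(E,\chi)$ is a $3$-adic unit. This paper determines it in general, in terms of a Gauss sum of the Cassels--Tate pairing and explicit local factors. For characters of any odd prime order $q$, the same formula gives $\LLL(E,\chi)$ up to the square of a $q$-adic unit. There is no hypothesis on the Galois image, the torsion, the Tamagawa numbers, or the Tate--Shafarevich group.
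\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\QQ$ of conductor $N$, and let $\chi$ be a Dirichlet character of odd prime order $q$ that cuts out a field $K$. Dividing $\L(E,\chi,1)$ by a period and a Gauss sum gives a number $\LLL(E,\chi)\in\QQ(\zeta_q)$. The Birch--Swinnerton-Dyer conjecture predicts its norm in terms of the quotients $\BSD(E)$ and $\BSD(E/K)$. Dokchitser--Evans--Wiersema asked for a formula for the number itself, and found curves with the same Birch--Swinnerton-Dyer invariants whose twisted L-values differ \cite{DEW21}. When $q=3$, $\L(E,1)\ne0$, and the conductor of $\chi$ is coprime to $N$, the number $\chi(N)\LLL(E,\chi)$ is rational, so what is missing is a sign.

Angdinata found this sign when $\chi$ has prime conductor $p$ and $3\nmid c_0(E)\BSD(E)\#E(\FF_p)$, where $c_0(E)$ is the Manin constant, assuming the conjectures of Stevens and of Birch--Swinnerton-Dyer \cite[Theorem 1.1]{Ang24}. He reads it off from the congruence $\LLL(E,\chi)\equiv-\LLL(E)\#E(\FF_p)$ modulo $1-\zeta_3$, which says nothing about the sign once both sides vanish. For a generic curve this excludes three eighths of the primes $p\equiv1\bmod3$, and if $\ord_3\BSD(E)>0$ it excludes all of them. The refined conjecture of Burns--Macias Castillo predicts further congruences \cite{BC21}, which have been turned into explicit criteria when the $q$-primary Tate--Shafarevich group is trivial \cite{BC21,BM19}. The work of Maistret--Shukla concerns the ideal generated by $\LLL(E,\chi)$ rather than its generator \cite{MS25}.

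The invariant that is needed in general turns out to be the Cassels--Tate pairing. Let $A_\chi$ be the kernel of the trace from the Weil restriction of $E/K$ to $E$. The group $\Sha(A_\chi)[q^\infty]$ carries a skew-Hermitian form, whose Gauss sum $\GGG(E,\chi)$ is defined in Section \ref{sec:background}. Write $x\equiv^\times y$ if $x/y\equiv1\bmod(1-\zeta_q)$, write $c_v$ for the Tamagawa number of $E$ at $v$, and write $\chi_v$ for the component of $\chi$ at a prime $v$ dividing its conductor.

\begin{theorem}[Corollary \ref{cor:cubic}]
\label{thm:introcubic}
Let $E$ be an elliptic curve over $\QQ$ of conductor $N$ and minimal discriminant $\Delta$, and let $\chi$ be a cubic character of conductor $f$ coprime to $3N$, such that $\L(E,1)\L(E,\chi,1)\ne0$. Assume that the Birch--Swinnerton-Dyer conjecture holds for $E$ over $\QQ$. Then
$$ \chi(N)\LLL(E,\chi)\equiv^\times\frac{\GGG(E,\chi)\prod_{v\mid fN}t_v}{\#A_\chi(\QQ)[3^\infty]}, $$
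where
$$ t_v=\begin{cases}
c_v & \text{if $v\mid N$, and $3\nmid c_v$ or $\chi(v)=1$,}\\
1-\chi(v) & \text{if $v\mid N$, $3\mid c_v$, $\chi(v)\ne1$, and the reduction type is not $\mathrm{IV}^*$,}\\
\chi(v)-1 & \text{if $v\mid N$, $3\mid c_v$, $\chi(v)\ne1$, and the reduction type is $\mathrm{IV}^*$,}\\
-\#E(\FF_v) & \text{if $v\mid f$ and $\#E(\FF_v)[3]=1$,}\\
1-\chi_v(\Delta) & \text{if $v\mid f$ and $\#E(\FF_v)[3]=3$,}\\
3 & \text{if $v\mid f$ and $\#E(\FF_v)[3]=9$.}
\end{cases} $$
If the conjecture also holds over $K$, then
$$ \LLL(E,\chi)=u\cdot\overline{\chi(N)}\sqrt{\BSD(E/K)/\BSD(E)}, $$
where $u=\pm1$ is the only sign compatible with this congruence.
\end{theorem}

The congruence is multiplicative, so it determines the sign however divisible $\LLL(E,\chi)$ is by $3$. If $f=p$ and $3$ divides none of $\#E(\FF_p)$, $\prod c_v$, $\#\Sha(E)$, and $\#E(\QQ)_{\mathrm{tors}}$, then the right hand side is $-\#E(\FF_p)\prod c_v$, which is Angdinata's answer. The Manin constant plays no role, so neither Stevens's conjecture nor the recent work on it \cite{CLN26} is needed. A proof of the Birch--Swinnerton-Dyer formula over $\QQ$ in analytic rank at most one appears in a recent preprint \cite{OAI26}. Granting it, the congruence is unconditional.

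Theorem \ref{thm:introcubic} is a special case of a result for every curve, every odd prime order, and every conductor. Section \ref{sec:background} defines a homomorphism $\nu:\QQ_q(\zeta_q)^\times\to\CC^\times$ whose kernel is the group of squares of units, and Section \ref{sec:local} defines local factors $t_v(\chi)$ in general.

\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:introgeneral}
Let $E$ be an elliptic curve over $\QQ$, and let $q$ be an odd prime. Consider the formula
$$ \nu(\LLL(E,\overline\chi))=u_{E,q}\cdot\frac{\GGG(E,\chi)\prod_v\nu(t_v(\chi))}{\#A_\chi(\QQ)[q^\infty]}, \qquad u_{E,q}=\pm1, $$
for the characters $\chi$ with $\chi^q=1$ and $\L(E,\chi,1)\ne0$. If the two sides have the same absolute value for one such $\chi$, then the formula holds for all of them, with a sign $u_{E,q}$ independent of $\chi$. If $\L(E,1)\ne0$ and the Birch--Swinnerton-Dyer conjecture holds for $E$ over $\QQ$, then it holds with $u_{E,q}=1$.
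\end{theorem}

In particular, this gives the sign of the norm from $\QQ(\zeta_q)^+$ of the real L-values studied by Kisilevsky--Nam \cite{KN22}, once they are normalised by a root of unity. Only the absolute value of this norm is predicted in \cite{DEW21} and \cite[Proposition 5.1]{Ang24}. Three things are not achieved here. The valuations of $\LLL(E,\chi)$ away from $q$ still rest on the Birch--Swinnerton-Dyer conjecture over $K$. When $\L(E,1)=0$, the single sign $u_{E,q}$ is not identified. At primes dividing both $qN$ and the conductor of $\chi$, the factor $t_v(\chi)$ is given by a finite local recipe but not in closed form.

The proof has two halves. The first, which is the new part, evaluates a basis of the determinant of Galois cohomology at each character, and occupies Sections \ref{sec:lagrangians} to \ref{sec:global}. It builds on the self-dual Selmer complexes of Mazur--Rubin \cite{MR05} and Nekov\'a\v{r} \cite{Nek06}, and refines the arithmetic local constants of Mazur--Rubin \cite{MR07} from parities to Gauss sums. It also borrows the idea of Milgram's formula \cite[Appendix 4]{MH73} and Ranicki's boundary construction \cite{Ran80}.

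The second half, in Section \ref{sec:zeta}, shows that Kato's zeta element is an integral multiple of this basis. This is one inclusion in the equivariant Tamagawa number conjecture. It is due to Bullach--Burns for $q>3$ and large Galois image \cite{BB25}, and Sakamoto--Kurihara prove closely related results under a large image or $\mu=0$ hypothesis \cite{SK26}. A proof is included because $q=3$ and arbitrary images are needed, but no novelty is claimed for its method, which patches auxiliary primes along an ultrafilter as in \cite{Swe20,OAI26}. Section \ref{sec:signs} combines the two halves.

\section{Background and conventions}
\label{sec:background}

This section fixes notation and defines the Gauss sum of the Cassels--Tate pairing.

Throughout, $q$ is an odd prime, $k=\FF_q$, $\zeta=e^{2\pi i/q}$, $\OO=\ZZ_q[\zeta]$, $F=\QQ_q(\zeta)$, and $\varpi=\zeta-\zeta^{-1}$. A bar denotes complex conjugation, and a subscript $k$ denotes reduction modulo $\varpi$. Define a homomorphism $\nu:F^\times\to\CC^\times$ by
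$$ \nu(u)=\left(\frac{u_k}{q}\right)\quad(u\in\OO^\times), \qquad \nu(\varpi)=\sum_{x\in k}e^{2\pi ix^2/q}, $$
and write $x\sim y$ if $\nu(x)=\nu(y)$. Since $\nu(\varpi)^2=\left(\frac{-1}{q}\right)q$, there are identities $\nu(x\overline x)=q^{\ord_\varpi x}$ and $\nu(q)=q^{(q-1)/2}$. If $q=3$, then $\nu(x)\equiv^\times x$. If $x\in\QQ(\zeta)^+$ is non-zero, then its norm $\Nm^+(x)$ to $\QQ$ satisfies $\Nm^+(x)\equiv^\times\nu(x)$, as is seen by checking units and $\varpi\overline\varpi$.

A \textbf{character} is a primitive Dirichlet character $\psi$ with $\psi^q=1$, possibly trivial. Its conductor is $f$, and the prime-to-$q$ part of $f$ is the squarefree integer $f'$. It is viewed as a Galois character by $\psi(\Fr_v)=\psi(v)$, where $\Fr_v$ is an arithmetic Frobenius. Let $\EEE_v(\psi)$ be the value at $s=1$ of the inverse of the Euler factor of $\L(E,\psi,s)$ at $v$, so that $\EEE_v(\psi)=1-a_v\psi(v)/v+\psi(v)^2/v$ if $v\nmid fN$. As in \cite{Ang24}, when $\L(E,\psi,1)\ne0$ put
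$$ \LLL(E,\psi)=\frac{f\,\L(E,\psi,1)}{\tau(\psi)\Omega(E)}\in\QQ(\zeta), $$
where $\tau(\psi)$ is the Gauss sum and $\Omega(E)$ is the real period of a N\'eron differential. Write $\LLL(E)=\LLL(E,1)$.

Let $T$ be the $q$-adic Tate module of $E$, with Weil pairing $e$. Its sign is chosen so that $e(\xi,Q^{1/m})=\xi$ for $\xi\in\mu_m$ on a Tate curve with parameter $Q$. Local invariants are normalised by $\inv_v(\upsilon\cup\partial a)=\ord_v(a)$, where $\partial$ is the Kummer map and $\upsilon$ is the unramified homomorphism with $\upsilon(\Fr_v)=1$.

Let $A_\psi$ be the twist of $E\otimes\ZZ[\zeta]$ by $\psi$. This is the variety in the introduction if $\psi\ne1$, and is $E^{q-1}$ if $\psi=1$. Its Tate module is $T_\psi=T\otimes\OO$, with $g$ acting as $g\otimes\psi(g)$, so $T_\psi/\varpi=E[q]$ for every $\psi$. Put $V_\psi=T_\psi\otimes\QQ$. The pairing $(x\otimes a,x'\otimes a')\mapsto e(x,x')a\overline{a'}$ on $T_\psi$ is skew-Hermitian. It induces a Hermitian form $\ip{\,,\,}_v=\inv_v(\,\cdot\cup\cdot\,)$ on $H^1(\QQ_v,T_\psi)$, and a symmetric form on $H^1(\QQ_v,E[q])$.

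Suppose that $\L(E,\psi,1)\ne0$. By Kato \cite[Theorem 14.2]{Kat04}, the $q^\infty$-Selmer group of $A_\psi$ is finite, so $A_\psi(\QQ)$ is finite and this Selmer group is $\Sha(A_\psi)[q^\infty]$. Let $S$ be a finite set of primes containing those dividing $qfN$, and let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$. Given cocycles $\beta,\beta'$ with values in $V_\psi/T_\psi$ that represent Selmer classes, choose
\begin{itemize}
\item a cochain $b\in C^1(G_S,V_\psi)$ lifting $\beta$,
\item for each $v\in S$, a local cocycle $\rho_v$ with values in $V_\psi$ that lifts $\beta$ and whose class comes from local points,
\item a cochain $\epsilon\in C^2(G_S,(F/\OO)(1))$ with $d\epsilon=db\cup\beta'$.
\end{itemize}
The Cassels--Tate pairing, in the form of \cite[Section 12.2]{PS99} with coefficients in $\OO$, is
\begin{equation}
\label{eq:ct}
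\lambda(\beta,\beta')=\sum_{v\in S}\inv_v\big((b-\rho_v)\cup\beta'-\epsilon\big)\in F/\OO.
\end{equation}
It is skew-Hermitian and non-degenerate. Let $\ee(y)=\exp(-2\pi i\,\Tr_{F/\QQ_q}(\varpi y)/q)$. This is a character of $F/\OO$ with $\ee(-\overline y)=\ee(y)$ and $\ee(u/\varpi)=e^{2\pi iu_k/q}$ for $u\in\OO$. Define
$$ \GGG(E,\psi)=\sum_{\beta\in\Sha(A_\psi)[q^\infty]}\ee(\lambda(\beta,\beta)). $$

\section{Lagrangians and Gauss sums}
\label{sec:lagrangians}

This section proves the linear algebra that converts a determinant into a Gauss sum.

A \textbf{volume} on a vector space over $k$ is a generator of its top exterior power, taken up to squares. Let $W$ be a split non-degenerate quadratic space over $k$. Two Lagrangians $L$ and $L'$ with volumes are \textbf{coherent} if the volumes are given by bases $(x_1,\dots,x_n)$ and $(y_1,\dots,y_m,x_{m+1},\dots,x_n)$, where $x_{m+1},\dots,x_n$ span $L\cap L'$ and $\det(\ip{x_i,y_j})_{i,j\le m}$ is a square. A volume on $L$ is coherent with exactly one volume on $L'$.

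\begin{lemma}
Coherence is an equivalence relation.
\end{lemma}

\begin{proof}
Normalise the spinor norm so that the reflection in $x$ has norm $-\ip{x,x}/2$. On the stabiliser of $L$ it is the determinant on $L$ modulo squares. For a hyperbolic pair $x_i,y_i$, the exchange of $x_i$ and $y_i$ is the reflection in $x_i-y_i$, which has norm $1$. Thus two Lagrangians with volumes are coherent precisely when an isometry of trivial spinor norm carries one to the other.
\end{proof}

An \textbf{orientation} of $W$ is an equivalence class, so it gives a volume on every Lagrangian. It is clear from the definition that orientations pass to ordered orthogonal sums, and to $I^\perp/I$ for an isotropic subspace $I$ with a fixed volume.

\begin{lemma}
\label{lem:gauss}
Let $W$ be a free $\OO$-module with a unimodular Hermitian form, and let $L$ and $L'$ be Lagrangian direct summands with $L\cap L'=0$. For $x\in W$, write $x=\ell+\ell'$ with $\ell\in L\otimes F$ and $\ell'\in L'\otimes F$, and put $\lambda(x,y)=\ip{\ell,y}\in F/\OO$. If $(\ell_i)$ and $(\ell'_j)$ are bases of $L$ and $L'$ with coherent reductions, then
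$$ \sum_{x\in W/(L+L')}\ee(\lambda(x,x))=\nu\big(\det\ip{\ell_i,\ell'_j}\big). $$
\end{lemma}

\begin{proof}
Choose a Lagrangian complement $Q$ of $L'$, and identify $L'$ with the conjugate dual of $Q$. Then $L\otimes F$ is the graph of a skew-Hermitian form $\Theta:Q\times Q\to F$ that induces $\lambda$. Suppose that the least valuation of a value of $\Theta$ is $-j<0$. Then $\varpi^j\Theta$ has non-zero reduction, which is symmetric if $j$ is odd and alternating if $j$ is even. Accordingly, a summand of rank one or two on which $\varpi^j\Theta$ is unimodular splits off. Both sides of the formula are multiplicative, so it suffices to treat these summands and the case where $\Theta$ is integral. In the last case $W=L\oplus L'$, and both sides are $1$.

In the other two cases, $L$ has the basis $\Theta^{-1}\ell'_i+\ell'_i$, whose reduction is that of $(\ell'_i)$. The determinant is $\det\Theta^{-1}$, and $W/(L+L')=Q/\varpi^jQ$. By orthogonality of characters, if $I$ is a submodule with $\lambda(I,I)=0$, then the sum is $\#I$ times the corresponding sum over $I^\perp/I$.

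In rank two, $I=\varpi^{j/2}Q/\varpi^jQ$ satisfies $I^\perp=I$, so the sum is $q^j$. An alternating matrix has square determinant, so $\nu(\det\Theta^{-1})=\nu(\varpi)^{2j}=q^j$. In rank one, write $\Theta=u\varpi^{-j}$ and $j=2m+1$, and take $I=\varpi^{m+1}Q/\varpi^jQ$. The sum is
$$ q^m\sum_{x\in k}\exp\big(2\pi i(-1)^mu_kx^2/q\big)=q^m\left(\frac{(-1)^mu_k}{q}\right)\nu(\varpi)=\nu(\varpi^j/u). \qedhere $$
\end{proof}

\section{Local factors}
\label{sec:local}

This section defines the local factors for all characters, and computes them at every prime that does not divide both $f$ and $qN$.

Let $\AAA_v(\psi)\subseteq H^1(\QQ_v,T_\psi)$ be the $q$-adic completion of $A_\psi(\QQ_v)$. For $v\ne q$ it is the whole group, which is finite. For $v=q$ it is saturated and isotropic of rank one. Hence
$$ \AAA_v(\psi)[\varpi]=H^0(\QQ_v,E[q]), \qquad L_v(\psi):=\AAA_v(\psi)/\varpi\subseteq H^1(\QQ_v,E[q]), $$
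and $L_v(\psi)$ is Lagrangian by the local Euler characteristic formula. The logarithm of the N\'eron differential identifies $\AAA_q(\psi)\otimes\QQ$ with the Galois invariants of $\overline\QQ_q\otimes\OO(\psi)$. These are spanned by $\tau(\psi)=\sum_a\zeta_f^a\otimes\psi(a)$. Define $x_\psi\in\AAA_q(\psi)\otimes\QQ$ by
$$ \log x_\psi=\mu(f')\tau(\psi), $$
where $\mu$ is the M\"obius function.

Fix a volume on $H^0(\QQ_v,E[q])$ and an orientation of $H^1(\QQ_v,E[q])$, both independent of $\psi$. A minimal resolution $0\to\OO^a\to\OO^{a'}\to\AAA_v(\psi)\to0$ identifies $k^{a'}$ with $L_v(\psi)$. It also identifies $k^a$ with $\AAA_v(\psi)[\varpi]$, by sending $y$ to the image of $y/\varpi$. Choose bases that match the volumes. Let $h_v(\psi)$ be the determinant of $\OO^a\to\OO^{a'}$, with $x_\psi$ appended as a last column if $v=q$. It is well defined up to $\sim$. Any other free resolution may be used instead, provided that its bases match the volumes under the determinant isomorphism of the exact sequence
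\begin{equation}
\label{eq:residual}
0\to H^0(\QQ_v,E[q])\to k^a\to k^{a'}\to L_v(\psi)\to0.
\end{equation}
The \textbf{local factor} is
$$ t_v(\psi)=\mu(\gcd(v,f'))\cdot c_v\cdot\frac{h_v(\psi)/\EEE_v(\overline\psi)}{h_v(1)/\EEE_v(1)}. $$
Up to $\sim$, it does not depend on the choices. Counting points on the reduction of $E$ shows that
\begin{equation}
\label{eq:unit}
h_v(1)/(c_v\EEE_v(1))\in\OO^\times.
\end{equation}

\begin{proposition}
\label{prop:unramified}
Let $v\nmid f$. If $q\nmid c_v$ or $\psi(v)=1$, then $t_v(\psi)\sim c_v$. Otherwise $t_v(\psi)\sim1-\psi(v)$, except for reduction type $\mathrm{IV}^*$, where $t_v(\psi)\sim\psi(v)-1$.
\end{proposition}

\begin{proof}
Let $R'$ be the group ring over $\ZZ_q$ of the unramified extension of $\QQ_v$ of degree $q$. The completed group of points of $E$ over this extension with non-singular reduction is cohomologically trivial by Lang's theorem, so it has a free resolution of length one over $R'$. Specialising gives resolutions of the groups $\AAA^0(\psi)$ and $\AAA^0(1)$ of points on the identity components. These have the same reduction, and the same maps to the cohomology of $E[q]$.

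For $v\ne q$, the resolution is $\Fr_v-1$ on $T^{I_v}\otimes R'$. For $v=q$, the formal group is free on a point with logarithm $q\theta$, where $\theta$ generates an integral normal basis and has trace $1$. Since $\mu(f)\tau(\psi)\equiv1\bmod\varpi$, this point specialises into $q(1+\varpi\OO)x_\psi$. The quotient by the formal group is resolved by $\Fr_q-1$ on the Tate module of the reduction tensored with $R'$ in the good ordinary case, and by $q$ on $R'$ in the additive case. It is zero otherwise. In every case, the determinant for $\AAA^0(\psi)$ is $\EEE_v(\overline\psi)$ times a unit whose residue is independent of $\psi$.

Let $\Phi$ be the $q$-primary part of the geometric component group, which is cyclic of order $q^n$. The quotient $\AAA_v(\psi)/\AAA^0(\psi)$ is the kernel of $\psi(v)\Fr_v-1$ on $\Phi\otimes\OO$. It is zero if $q\nmid c_v$, and it is the same as for the trivial character if $\psi(v)=1$. This proves the first statement.

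In the remaining case, $\Fr_v$ acts trivially on $\Phi$. Fix a generator $g$ of $\Phi$. For the trivial character the quotient is generated by $g_1=g$, with annihilator $q^n$. For $\psi$ it is generated by $g_\psi=(q^n/\varpi)g$, with annihilator $\varpi$. Adjoin to each resolution a lift $\widetilde g_1$ or $\widetilde g_\psi$ and one relation. This multiplies the determinants by $q^n$ and by $\varpi$. In both cases, the new relation corresponds to the $\varpi$-torsion element $(q^n/\varpi)g$, that is, to $q^{n-1}g\in\Phi[q]$. Consider the snake sequence
$$ 0\to\AAA^0[\varpi]\to H^0(\QQ_v,E[q])\to\Phi[q]\to\AAA^0/\varpi\to L_v(\psi)\to kg_\psi\to0. $$
The maps between its first four terms do not depend on $\psi$. Indeed, they arise from the Frobenius cohomology of $E_0(\QQ_v^{\mathrm{ur}})\to E(\QQ_v^{\mathrm{ur}})\to\Phi$ after a derived tensor product with $\OO(\psi)/\varpi=k$. Thus $L_v(1)$ and $L_v(\psi)$ contain a common hyperplane with a common volume, and are spanned over it by $\partial\widetilde g_1$ and $\partial\widetilde g_\psi$.

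The image of $\partial\widetilde g_\psi$ in $H^1(\QQ_v,E)$ is $(\psi(v)-1)/\varpi$ times the non-zero unramified class $\Fr_v\mapsto q^{n-1}g$. In particular the two Lagrangians are distinct. Let $b_v\in k^\times$ be the Tate pairing of this class with $\widetilde g_1$. The definition of coherence now gives
$$ t_v(\psi)\sim c_v\cdot\frac{\varpi}{q^n}\cdot\ip{\partial\widetilde g_1,\partial\widetilde g_\psi}_v\sim\frac{c_v}{q^n}\,b_v\,(\psi(v)-1). $$
For split multiplicative reduction, take $\widetilde g_1\in\QQ_v^\times$ of valuation $c_v/q^n$. The unramified class corresponds to $\upsilon$ on the quotient of $E[q]$ generated by $Q^{1/q}$. Since $e(Q^{1/q},\xi)=\xi^{-1}$, this gives $b_v=-c_v/q^n$, as required.

The only other possibility is that $q=3$ and the type is $\mathrm{IV}$ or $\mathrm{IV}^*$. Up to a universal sign, $b_v$ is the value at $(g,g)$ of Grothendieck's pairing \cite{McC86}, which is given by the inverse of the intersection matrix \cite[Theorem 4.6]{BL02}. Modulo $\ZZ$, this value is $2/3$ for the types $\mathrm{I}_3$ and $\mathrm{IV}$, and $1/3$ for $\mathrm{IV}^*$. The result follows by comparison with the split type $\mathrm{I}_3$.
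\end{proof}

\begin{proposition}
\label{prop:ramified}
Let $v\mid f$ and $v\nmid qN$. Then
$$ t_v(\psi)\sim\begin{cases}
-\#E(\FF_v) & \text{if $\#E(\FF_v)[q]=1$,}\\
1-\psi_v(a) & \text{if $\#E(\FF_v)[q]=q$,}\\
\varpi\overline\varpi & \text{if $\#E(\FF_v)[q]=q^2$.}
\end{cases} $$
In the second case, $a\in\FF_v^\times$ satisfies $a^{(v-1)/q}=e(\Fr_vy,y)$, where $y\in E[q]$ is any point not fixed by $\Fr_v$. If $q=3$, then one may take $a=\Delta$.
\end{proposition}

\begin{proof}
Here $v\equiv1\bmod q$, $\EEE_v(\overline\psi)=1$, and $\EEE_v(1)\sim\#E(\FF_v)$, so $t_v(\psi)\sim-\#E(\FF_v)h_v(\psi)/h_v(1)$. Let $\alpha=(\psi-1)/\varpi\bmod\varpi$, which is a ramified homomorphism to $k$. The module $\AAA_v(\psi)$ is $E(\FF_v)[q]$. It is resolved by $\varpi$ times an identity matrix, and its Kummer map is $x\mapsto\alpha x$. The module $\AAA_v(1)$ is resolved by $\Fr_v-1$ on $T\otimes\OO$, which has determinant $\#E(\FF_v)$, and $y\in E[q]$ maps to the unramified class $\upsilon y$ with value $y$ at $\Fr_v$.

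In the first case both modules vanish. In the third case, the pairing between $\alpha E[q]$ and $\upsilon E[q]$ has an alternating matrix, whose determinant is a square. So $h_v(\psi)/h_v(1)\sim\varpi^2/\#E(\FF_v)$.

In the second case, put $x=(\Fr_v-1)y$, and use $x$ as the basis of $H^0(\QQ_v,E[q])$. Relative to the basis $\alpha x$ of $L_v(\psi)$, the determinant is $\varpi$. Relative to the basis $\upsilon y$ of $L_v(1)$, the determinant is $-\#E(\FF_v)$, because the adapted bases in \eqref{eq:residual} are $(y,x)$ and $(x,y)$. Hence $t_v(\psi)\sim\varpi\ip{\alpha x,\upsilon y}_v$. Let $\sigma$ be an element of inertia that multiplies $v^{1/q}$ by $e(x,y)=e(\Fr_vy,y)$. Then $\alpha\otimes e(x,y)$ is the Kummer class of an element of valuation $\alpha(\sigma)$. So $\ip{\alpha x,\upsilon y}_v=-\alpha(\sigma)$ and $t_v(\psi)\sim1-\psi(\sigma)=1-\psi_v(a)$.

Finally let $q=3$. The group $\mathrm{SL}(E[3])$ acts on $\Delta^{1/3}$ through a character with values in $\mu_3$ \cite[Section 5.3]{Ser72}. This character is universal, because the modular curve of full level three with a fixed Weil pairing is connected. On the Tate curve, $\Delta/Q$ is a cube, and an automorphism $\sigma$ that multiplies $Q^{1/3}$ by $\xi$ satisfies $e(\sigma y,y)=\xi$ for $y=Q^{1/3}$. Hence $e(\Fr_vy,y)=\Delta^{(v-1)/3}$.
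\end{proof}

\section{Determinants of Galois cohomology}
\label{sec:global}

This section shows that a basis of the determinant of Galois cohomology specialises, at each character, to a Gauss sum times local determinants.

Let $G$ be the Galois group of a finite abelian extension of $\QQ$ of exponent $q$, and let $S$ contain the ramified primes and those dividing $qN$. Let $R=\ZZ_q[G]$, with the involution $g\mapsto g^{-1}$, and let $T_R=T\otimes R$ with the diagonal Galois action. Fix a basis $\bb$ of $\det_R^{-1}\mathrm{R}\Gamma(G_S,T_R)$. If $\psi$ is a character of $G$ with $\L(E,\psi,1)\ne0$, then the finiteness of the Selmer group and Poitou--Tate duality give
\begin{equation}
\label{eq:transversal}
H^2(G_S,V_\psi)=0, \qquad H^1(\QQ_q,V_\psi)=H^1(G_S,V_\psi)\oplus Fx_\psi.
\end{equation}
So $\bb$ specialises to a basis $\bb_\psi$ of the line $H^1(G_S,V_\psi)$.

\begin{proposition}
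\label{prop:global}
There is a sign, independent of $\psi$, such that
$$ \nu\big(\ip{x_\psi,\bb_\psi}_q\big)=\pm\frac{\GGG(E,\psi)\prod_{v\in S}\nu(h_v(\psi))}{\#A_\psi(\QQ)[q^\infty]} $$
for every character $\psi$ of $G$ with $\L(E,\psi,1)\ne0$.
\end{proposition}

\begin{proof}
Every sign written $\pm$ in this proof is independent of $\psi$. Changing $\bb$ only changes the sign, since $R$ is local.

\medskip\noindent\emph{Step 1: cochains.} Let $X=C^\bullet(G_S,T_R)$ and $Y=\bigoplus_{v\in S}C^\bullet(\QQ_v,T_R)$ be the complexes of continuous cochains. Restriction from $X$ to $Y$ is left implicit. Replace the cup product by
$$ a\cdot a'=\tfrac12\big(a\cup a'-(-1)^{|a||a'|}\,\overline{a'\cup a}\big). $$
This satisfies the Leibniz rule and $a\cdot a'=-(-1)^{|a||a'|}\overline{a'\cdot a}$. It is functorially homotopic to the cup product \cite[Section 3.4]{Nek06}, so it induces the same pairings on cohomology.

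A homomorphism to $\ZZ_q$ extends from any subgroup with torsion-free quotient. So $\sum\inv_v$ extends from cocycles to a functional $\tr_Y$ on local $2$-cochains with values in $\ZZ_q(1)$. By the reciprocity law and $H^3(G_S,\ZZ_q(1))=0$, there is likewise a functional $\tr_X$ on global $3$-cochains with $\tr_X(d\epsilon)=\tr_Y(\epsilon)$. Extend both to other coefficients by linearity.

Let $C^n=X^n\oplus Y^{n-1}$ with $d(a,y)=(da,a-dy)$. Poitou--Tate duality \cite[Chapter 5]{Nek06} says that
$$ [(a,y),b]=\tr_X(a\cdot b)-\tr_Y(y\cdot b), \qquad (a,y)\in C^n,\quad b\in X^{3-n}, $$
is a perfect pairing in the derived category. Choose a quasi-isomorphism $p\mapsto(a_p,y_p)$ to $C$ from a complex $P$ of finite free $R$-modules in degrees $1,2,3$. The rank of $P^2$ is one more than that of $P^1\oplus P^3$. Write $*$ for the module of conjugate-linear functionals. Then $b\mapsto\overline{[\,\cdot\,,b]}$ is a quasi-isomorphism from $X$ to the complex $P^*=(P^{3*}\to P^{2*}\to P^{1*})$ in degrees $0,1,2$. Fix bases of the $P^i$, and let $\bb$ come from the dual bases.

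\medskip\noindent\emph{Step 2: a model for local cohomology.} Let $Z^n=P^{n+1}\oplus X^n$ with $d(p,b)=(-dp,db-a_p)$. The map $(p,b)\mapsto b-y_p$ is a quasi-isomorphism $Z\to Y$. Replacing $X$ by $P^*$ gives a quasi-isomorphism from $Z$ to a complex $D$ with
$$ D^0=P^1\oplus P^{3*}, \qquad D^1=P^2\oplus P^{2*}, \qquad D^2=P^3\oplus P^{1*}. $$
Give $D^1$ the unimodular Hermitian form
$$ \ip{(p,\phi),(p',\phi')}=\phi(p')+\overline{\phi'(p)}+\tr_Y(y_p\cdot y_{p'}), $$
for which $P^{2*}$ is Lagrangian. Let $(p,b)$ and $(p',b')$ be cocycles in $Z^1$, so that $a_p=db$ and $a_{p'}=db'$. Their images pair to
\begin{align}
\overline{[p',b]}+[p,b']+\tr_Y(y_p\cdot y_{p'})
&=\tr_X(db\cdot b'-b\cdot db')+\tr_Y(y_p\cdot y_{p'}-y_p\cdot b'-b\cdot y_{p'}) \notag\\
&=\tr_Y\big((b-y_p)\cdot(b'-y_{p'})\big). \label{eq:isometry}
\end{align}
The coboundaries in $D^1$ are spanned by images of coboundaries in $Z^1$ and by $dP^{3*}$, and $dP^{3*}$ is orthogonal to all cocycles. Hence the form descends to $H^1(D)=H^1(Y)$, where it is $\sum_v\ip{\,,\,}_v$. All of this remains true after base change to $\OO$, $F$, or $k$.

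\medskip\noindent\emph{Step 3: the local Lagrangian.} Now base change to $\OO$ along $\psi$. Let $L\subseteq D^1$ consist of the cocycles with class in $\bigoplus_v\AAA_v(\psi)$. It is isotropic, saturated, and of half the rank, so it is a Lagrangian summand. Since $H^0(Y)=0$, there is a resolution
$$ 0\to D^0\to L\to\bigoplus_{v\in S}\AAA_v(\psi)\to0. $$
Give $L$ a basis whose reduction is coherent with the fixed basis of $P^{2*}$.

The complex $D_k$, its form, and the resulting orientation of $D^1_k$ do not depend on $\psi$. Let $I$ be the image of $D^0_k$ in $D^1_k$. Counting dimensions gives $I^\perp/I=H^1(Y_k)$, and $L_k/I=\bigoplus_vL_v(\psi)$. Fixing a volume on $I$ gives an orientation of $H^1(Y_k)$ and a volume on $H^0(Y_k)$. These agree with the products of the choices in Section \ref{sec:local} up to fixed factors in $k^\times$. Therefore, with any lift of $x_\psi$ to $L\otimes F$,
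\begin{equation}
\label{eq:local}
\nu\big(\det(D^0\oplus\OO x_\psi\to L)\big)=\pm\prod_{v\in S}\nu(h_v(\psi)).
\end{equation}

\medskip\noindent\emph{Step 4: torsion.} Let $Q$ be the kernel of $P^2\to P^3$, and let $J\subseteq P^{2*}$ be its annihilator, which is the saturation of $dP^{3*}$. By \eqref{eq:transversal}, $L\cap P^{2*}=J$. So $L/J$ and $P^{2*}/J$ are Lagrangians in $J^\perp/J$ with zero intersection. Choose bases adapted to $Q$ and $J$, without changing the determinants of the bases above. Put
$$ d_3=\det(P^2/Q\to P^3), \qquad d_2=\det(L/J\to Q), \qquad d_1=\det(P^1\oplus\OO x_\psi\to L/J), $$
where the second map is the projection $\mathrm{pr}$ to $P^2$.

By the definition of $\bb_\psi$, the number $\ip{x_\psi,\bb_\psi}_q$ is, up to sign, the determinant of the based complex $P^1\oplus\OO x_\psi\to P^2\to P^3$, which is acyclic over $F$. So it is $\pm d_1d_2/d_3$. The determinant in \eqref{eq:local} is $\pm d_1\overline{d_3}$. By duality, the order of $H^3(P)$ is that of $H^0(G_S,V_\psi/T_\psi)$, so $\nu(d_3\overline{d_3})=\#A_\psi(\QQ)[q^\infty]$. It remains to show that $\nu(d_2)=\GGG(E,\psi)$.

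\medskip\noindent\emph{Step 5: the Cassels--Tate pairing.} By Lemma \ref{lem:gauss}, $\nu(d_2)$ is the Gauss sum of a form on $Q/\mathrm{pr}(L)$. Given $p\in Q$, \eqref{eq:transversal} provides $b\in C^1(G_S,V_\psi)$, unique up to a coboundary, such that $db=a_p$ and the class of $\rho=b-y_p$ comes from local points. The reduction $\beta$ of $b$ modulo $T_\psi$ is a Selmer class. Conversely, a Selmer class with lifts $b$ and $\rho$ gives the cocycle $(db,b-\rho)\in C^2$. The class $\beta$ vanishes precisely when $b$ can be chosen integral, that is, when $p\in\mathrm{pr}(L)$. So $p\mapsto\beta$ identifies $Q/\mathrm{pr}(L)$ with $\Sha(A_\psi)[q^\infty]$.

The image of $(p,b)$ lies in $L\otimes F$ and projects to $p$. So the form of Lemma \ref{lem:gauss} takes the value $\overline{[p',b]}+\tr_Y(y_p\cdot y_{p'})$ at $(p,p')$. Since $L$ is isotropic, the left hand side of \eqref{eq:isometry} is zero, and this value equals
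$$ -[p,b']=\tr_Y\big((b-\rho)\cdot b'\big)-\tr_X(db\cdot b'). $$
Modulo $\OO$ this is \eqref{eq:ct}, because $\tr_X(d\epsilon)=\tr_Y(\epsilon)$.
\end{proof}

\section{Integrality of zeta elements}
\label{sec:zeta}

This section shows that Kato's zeta element lies in the determinant of Galois cohomology, for every elliptic curve and every odd prime.

Let $K_0$ be a finite abelian $q$-extension of $\QQ$ that is unramified at $q$, with group $G_0$, and let $S$ contain the ramified primes and those dividing $qN$. Let $\Gamma$ be the group of the cyclotomic $\ZZ_q$-extension, and let $\Lambda=\ZZ_q[G_0][[\Gamma]]$, with tautological character $\Psi$. The only prime of $\Lambda$ of height one containing $q$ is the kernel $\pp$ of $\Lambda\to k[[\Gamma]]$. Let $\kappa$ be its residue field, and let $X=\mathrm{R}\Gamma(G_S,T\otimes\Lambda)$. The following results of Kato are used.

\begin{itemize}
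\item[(K1)] There is a class $z$ in the localisation of $H^1(X)$ at the non-zero divisors of $\Lambda$, linear in a generator $\delta$ of $T(-1)^+$, with the following properties \cite[(8.1.3), Proposition 8.12, Theorems 6.6 and 9.7]{Kat04}; see also \cite[Section 2.1]{BKS19}. For a suitable $\delta$, its specialisation at each $\psi$ of finite order has dual exponential $\L(E,\psi,1)\prod_{v\in S}\EEE_v(\psi)/\Omega(E)$. It is compatible with shrinking $K_0$, and adding a prime $\ell$ to $S$ multiplies it by $\det(1-\Fr_\ell\mid T(-1)\otimes\Lambda)$. Finally, there is a stable lattice $T'\subseteq T\otimes\QQ$ such that, if $\delta$ generates $T'(-1)^+$ instead, then
$$ (c-\Psi(\sigma_c)^{-1})(d-\Psi(\sigma_d)^{-1})\,z\in H^1(G_S,T'\otimes\Lambda) $$
for all $c,d>1$ that are congruent to $1$ modulo $N$ and coprime to $6$ and to $S$. This factor is a unit at $\pp$.

\item[(K2)] On each component of $\Lambda[1/q]$, the module $H^2(X)$ is torsion, and $H^1(X)$ is free of rank one and contains $z$. At each prime of height one,
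$$ \mathrm{length}\,H^2(X)\le\mathrm{length}\big(H^1(X)/z\big)+\mathrm{length}\,H^2(\QQ_q,T\otimes\Lambda). $$
The last term is at most one, and it vanishes unless $E$ is potentially multiplicative at $q$ \cite[Theorems 12.4 and 12.5]{Kat04}.
\end{itemize}

Here (K2) is Kato's statement for the newforms attached to the twists of $E$ by the characters of $G_0$. Removing the Euler factors in $S\setminus\{q\}$ changes both sides equally. The zeta elements of these newforms then agree with the components of $z$ up to constants, by comparing dual exponentials and using Rohrlich's non-vanishing theorem \cite{Roh84}.

By (K2), a basis $\bb$ of $\det_\Lambda^{-1}X$ spans $H^1(X)$ generically, so $z=w\bb$ for some $w$ in the total ring of fractions of $\Lambda$. Up to units, $w$ is independent of $S$ and compatible with shrinking $K_0$.

\begin{theorem}
\label{thm:integral}
The element $w$ lies in $\Lambda$.
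\end{theorem}

The main step is the following, whose proof takes up the rest of the section.

\begin{proposition}
\label{prop:mu}
The element $w$ lies in $\Lambda_\pp$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The ring $\Lambda$ is Cohen--Macaulay, so integrality can be checked in height one. By Proposition \ref{prop:mu} and (K2), the only possible poles of $w$ are simple, and occur at points where the local $H^2$ is non-zero. Such a point is a product of characters $\psi$ of $G_0$ and $\varphi$ of $\Gamma$, and $E$ is potentially multiplicative at $q$. By local duality, $\psi\varphi$ agrees on the decomposition group at $q$ with the cyclotomic character up to a character of order at most two. So $\varphi$ is the pro-$q$ part $\varphi_0$ of the cyclotomic character, and $\psi(q)=1$.

Let $\gamma$ generate $\Gamma$. Then $(\gamma-\varphi_0(\gamma))w\in\Lambda$, and its value $y\in\ZZ_q[G_0]$ at $\varphi_0$ is killed by every $\psi$ with $\psi(q)\ne1$. Hence $y$ is a multiple of the sum of the powers of $\Fr_q$. This holds for every $K_0$. Enlarge $K_0$ by the cyclic field of degree $q^n$ and prime conductor $\ell\equiv1\bmod q^n$, where $q$ is not a $q$-th power modulo $\ell$. Then $\Fr_q$ has order at least $q^n$ in the larger group. Projecting back shows that $q^n/\#G_0$ divides $y$. As $n$ is arbitrary, $y=0$, so there is no pole.
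\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mu} when $E{[q]}$ is reducible]
Let $\varphi$ be a composition factor of $E[q]$. Over the abelian field cut out by $\varphi$ and $\mu_q$, the group $H^2(G_S,\varphi\otimes k[[\Gamma]])$ is built from class groups modulo $q$ and finitely many local terms. It is therefore finite, by Ferrero--Washington \cite{FW79}. So $\mathrm{R}\Gamma(G_S,\varphi\otimes\kappa)$ is concentrated in degree one, of dimension one if $\varphi$ is odd and zero if $\varphi$ is even. It follows that, for every stable lattice, the cohomology over $\Lambda_\pp$ is a free module of rank one in degree one. The claim is then that $z$ lies in this module, and this holds for $T'$ by (K1).

Let $T_1\subset T_2$ be stable lattices of index $q$ with quotient $\varphi$. If $\varphi$ is even, then they have the same $H^1$ over $\Lambda_\pp$ and the same $T_i(-1)^+$. If $\varphi$ is odd, then both of these are multiplied by $q$ on passing from $T_2$ to $T_1$. So the claim holds for $T_1$ precisely when it holds for $T_2$, and a chain of such steps joins $T'$ to $T$.
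\end{proof}

From now on $E[q]$ is irreducible. It is then absolutely irreducible because it is odd, and one may take $T'=T$. Fix $c$ and $d$ as in (K1). Let $M=E[q]\otimes\kappa(\Psi)$ and $M'=E[q]\otimes\kappa(\Psi^{-1})$, which are Tate duals of each other. Every decomposition group at a finite prime has infinite image in $\Gamma$. So the local cohomology of $M$ and $M'$ at $v\in S$ vanishes, except for $H^1$ at $q$.

Fix a non-principal ultrafilter on $\mathbb{N}$, along which all limits are taken. A \textbf{limit prime} $\ell$ is a sequence of primes $\ell_n\notin S$ coprime to $cd$ with $\ell_n\to1$ in $\ZZ_q$, together with Frobenius elements $\Fr_\ell$ and generators $\sigma_\ell$ of tame inertia. It is \textbf{active} if $\Fr_\ell$ is trivial on $E[q]$, and \textbf{silent} if $\Fr_\ell$ has no fixed vector in $E[q]\setminus\{0\}$.

For a finite set $\Sigma$ of limit primes that are distinct for almost all $n$, put $B_\Sigma=\Lambda[[u_\ell:\ell\in\Sigma]]$. Let $\Delta_n$ be the $q$-part of $\prod_{\ell\in\Sigma}(\ZZ/\ell_n)^\times$. Sending $1+u_\ell$ to $\sigma_\ell$ gives surjections $B_\Sigma\to\Lambda[\Delta_n]$ whose kernels tend to zero. Consider the minimal free complexes representing the global, local, and compactly supported cohomology of $T\otimes\Lambda[\Delta_n]$ and of its dual. They have bounded ranks, because the cohomology of $E[q]$ is bounded in terms of $\#\Sigma$. Lift their matrices to the compact ring $B_\Sigma$, together with the zeta cocycles and the finitely many maps and homotopies that express restriction, duality, and change of $\Sigma$, and take limits.

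This gives a perfect complex $X_\Sigma$ over $B_\Sigma$, and a class $z_\Sigma$ once the factor in (K1) is inverted. Poitou--Tate duality and the Euler characteristic formula hold in the limit, after any base change. Write $H^i_\Sigma(M)$ and $H^i_\Sigma(M')$ for the limit cohomology over $\kappa$. At a silent prime, the local cohomology vanishes. At an active prime, evaluation at $(\sigma_\ell,\Fr_\ell)$ identifies the local $H^1$ with $\kappa^2\otimes M$ or $\kappa^2\otimes M'$. Up to a constant, the local pairing is then
$$ e(\xi(\sigma_\ell),\eta(\Fr_\ell))-e(\xi(\Fr_\ell),\eta(\sigma_\ell)). $$

Let $\Sigma$ consist of active primes. A \textbf{structure} $\FFF$ is a choice of subspaces $\FFF_\ell\subseteq\kappa^2\otimes M'$ for $\ell\in\Sigma$. Let $\Sel(\FFF)\subseteq H^1_\Sigma(M')$ consist of the classes that vanish at $q$ and lie in each $\FFF_\ell$. Let $\Sel^*(\FFF)\subseteq H^1_\Sigma(M)$ consist of the classes that annihilate each $\FFF_\ell$. By duality,
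\begin{equation}
\label{eq:wiles}
\dim\Sel^*(\FFF)-\dim\Sel(\FFF)=1+\sum_{\ell\in\Sigma}(2-\dim\FFF_\ell).
\end{equation}
A point $a\in(\PP^1)^\Sigma$ gives the structure $(a_\ell\otimes M')_\ell$, and a group $\Sel(a)$ over the field of definition of $a$. Taking $a_\ell=(0:1)$ is the same as omitting $\ell$.

\begin{lemma}
\label{lem:chebotarev}
Let $\xi_0\in\Sel(\FFF)$ and $\eta\in\Sel^*(\FFF)$ be non-zero. Then there is an active prime $\ell\notin\Sigma$ such that no class $\xi_1\in H^1_{\Sigma\cup\{\ell\}}(M')$ vanishes at $q$, satisfies $\FFF$ on $\Sigma$, and has $\xi_1(\sigma_\ell)=\xi_0(\Fr_\ell)$.
\end{lemma}

\begin{proof}
The classes $\xi_0$ and $\eta$ are limits of cocycles, so they define non-zero classes on the ultrapower of the absolute Galois group of $\QQ$. Let $H$ be the kernel of the limit map from this group to $\mathrm{Gal}(\QQ(E[q],\mu_{q^\infty})/\QQ)$. The latter has a central element that acts on $M$ and $M'$ by scalars other than $1$. So $\xi_0$ and $\eta$ restrict to non-zero equivariant homomorphisms on $H$. The modules $M'$ and $M$ are irreducible, and they have different determinants. Hence the subgroup $(\xi_0,\eta)(H)$ spans $M'\oplus M$.

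A quadratic form that vanishes on an additive subgroup vanishes on its span. So $e(\xi_0(h),\eta(h))\ne0$ for some $h\in H$. By Chebotarev's density theorem, there is an active prime $\ell$ whose Frobenius agrees with $h$ on these cocycles. If $\xi_1$ existed, then its local pairing with $\eta$ would be non-zero at $\ell$ and zero everywhere else, contradicting the reciprocity law.
\end{proof}

\begin{lemma}
\label{lem:lines}
There are finite sets $\Sigma_0\subseteq\Sigma_1$ of active primes with the following properties.
\begin{enumerate}
\item There is a point $a^0\in(\PP^1)^{\Sigma_0}$ with $\Sel(a^0)=0$.
\item For each $\ell\in\Sigma_0$, there is a line in $(\PP^1)^{\Sigma_1}$, parallel to the $\ell$-th axis, with $\Sel(a)=0$ at all of its geometric points.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of Lemma \ref{lem:chebotarev}, impose the condition $(\varepsilon:1)$ at the new prime. The resulting Selmer group is the kernel of a pencil of linear maps, and it is $\Sel(\FFF)$ at $\varepsilon=0$. The lemma says that $\xi_0$ does not extend to a solution $\xi_0+\varepsilon\xi_1$ modulo $\varepsilon^2$. So for general $\varepsilon\in\kappa$, the dimension of $\Sel$ drops. By semicontinuity, it does not increase for any other given structure. Repeating this makes one of $\Sel$ and $\Sel^*$ vanish. Starting from $\Sigma=\emptyset$, this gives the first statement by \eqref{eq:wiles}.

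Now fix $\ell\in\Sigma_0$, and replace the condition $a^0_\ell$ by the whole local cohomology. By \eqref{eq:wiles}, further primes can be added until $\Sel$ is a line $\kappa\xi_0$. The localisation of $\xi_0$ at $\ell$ is non-zero, since the condition $a^0_\ell$ still gives the zero group. If it is a tensor of rank two, then it lies in no $a_\ell\otimes M'$, which gives the required line.

Otherwise it is $a\otimes x$. Let $\FFF$ be the structure with $\FFF_\ell=a\otimes M'+\kappa^2\otimes x$, which is the tangent space at $a\otimes x$ to the tensors of rank one. It has dimension three, so \eqref{eq:wiles} gives a non-zero $\eta\in\Sel^*(\FFF)$. Add the prime of Lemma \ref{lem:chebotarev} with the condition $(\varepsilon:1)$. The group with no condition at $\ell$ remains a line, spanned by a class $\xi_0+\varepsilon\xi_1+\cdots$. By the lemma, the localisation of $\xi_1$ does not lie in $\FFF_\ell$. So the localisation of this class has rank two for general $\varepsilon$.

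Let $\Sigma_1$ be the union of $\Sigma_0$ and all primes added in this way, for all $\ell\in\Sigma_0$. On the line for a given $\ell$, use the condition $(0:1)$ at the primes added for the others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mu} when $E{[q]}$ is irreducible]
The image in $\mathrm{SL}(E[q])$ of the Galois group of $\QQ(\mu_{q^\infty})$ contains an element without eigenvalue $1$. Otherwise it would be a normal unipotent subgroup of the Galois image with abelian quotient, contradicting absolute irreducibility. By Chebotarev's density theorem, for each $\ell\in\Sigma_1$ there is then a silent prime $\ell^*$ modulo which $\ell$ is not a $q$-th power, while the other members of $\Sigma_1$ are. Let $\Sigma^*$ be the set of these primes.

For $i=0,1$, let $B_i$ be the localisation of $B_{\Sigma_i\cup\Sigma^*}$ at the prime generated by $\pp$ and all the variables. It is Cohen--Macaulay with residue field $\kappa$, and $B_i/\pp$ is regular. Put $u'_\ell=\Psi(\Fr_\ell)-1$, where $\Psi$ now takes values in $B_i$. By the choice of $\Sigma^*$, the $u_\ell$ for $\ell\in\Sigma_i$ and the $u'_\ell$ for $\ell\in\Sigma_1$ form a regular system of parameters of $B_i/\pp$.

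Over $B_i$, the complex $X_{\Sigma_i\cup\Sigma^*}$ is a minimal complex $B_i^{m+1}\to B_i^m$ in degrees $1,2$, for some $m$. Let $\bb_i$ be its vector of signed maximal minors, and let $z_i$ be the zeta class. Setting $u_\ell=0$ multiplies both the zeta class and the vector of minors for the smaller set by the Euler factor at $\ell$, up to a unit. Modulo $\pp$, this factor is $u'^2_\ell$ if $\ell$ is active and a unit if $\ell$ is silent. So it is a non-zero divisor. It therefore suffices to prove that $z_0\in B_0\bb_0$, since the primes of $\Sigma_0$ and then of $\Sigma^*$ can be removed.

Modulo $\pp$, the linear part of the matrix at a tangent vector $\mathbf t$ is the cup product $H^1(M)\to H^2(M)$ with the corresponding additive character $\alpha_{\mathbf t}$. Suppose that this is not surjective, and that no pair $(u_\ell,u'_\ell)$ with $\ell\in\Sigma_i$ vanishes at $\mathbf t$. Let $a(\mathbf t)\in(\PP^1)^{\Sigma_i}$ be the point given by these pairs. By duality, some non-zero compactly supported class of $M'$ in degree one is killed by $\alpha_{\mathbf t}$. Every everywhere locally trivial class in $H^1(M')$ vanishes, by Lemma \ref{lem:lines}.1. So this class is the boundary of a non-zero family of local invariants $(y_\ell)_{\ell\in\Sigma_i}$, and $(\alpha_{\mathbf t}\cup y_\ell)_\ell$ is the localisation of a global class that vanishes at $q$. Hence $\Sel(a(\mathbf t))\ne0$.

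The points with $\Sel(a)\ne0$ form a proper closed subset of $(\PP^1)^{\Sigma_i}$. So $\bb_i$ is non-zero modulo $\pp$, and $z_i=w_i\bb_i$ for a fraction $w_i$ that is regular wherever $\bb_i$ does not vanish. Since $B_i$ is Cohen--Macaulay, the polar locus of $w_i$ has pure codimension one, and it does not contain $V(\pp)=V(q)$. So it meets $V(\pp)$ in a divisor with a reduced equation $D_i\in B_i/\pp$, and $D_i$ is a unit precisely when $w_i\in B_i$.

Now $D_i$ divides all the maximal minors modulo $\pp$, so its initial form $\mathrm{in}(D_i)$ divides their parts of degree $m$. The zeros of $\mathrm{in}(D_i)$ therefore lie in the set where some pair $(u_\ell,u'_\ell)$ with $\ell\in\Sigma_i$ vanishes or $\Sel(a(\mathbf t))\ne0$. Every irreducible hypersurface in this proper closed set is one of its components. It follows that $\mathrm{in}(D_i)$ involves only the pairs with $\ell\in\Sigma_i$, is homogeneous in each pair, and vanishes on $(\PP^1)^{\Sigma_i}$ only where $\Sel(a)\ne0$.

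By Lemma \ref{lem:lines}.2, $\mathrm{in}(D_1)$ has degree zero in each pair with $\ell\in\Sigma_0$. By Lemma \ref{lem:lines}.1, it does not vanish when all the other pairs are $(0:1)$. So setting $u_\ell=0$ for $\ell\in\Sigma_1\setminus\Sigma_0$ turns $\mathrm{in}(D_1)$ into a non-zero monomial in the $u'_\ell$ with $\ell\in\Sigma_1\setminus\Sigma_0$. On this subspace, $w_0$ is regular wherever $w_1$ is, so $D_0$ divides the restriction of $D_1$. Thus $\mathrm{in}(D_0)$ divides this monomial. But $\mathrm{in}(D_0)$ involves none of its variables. Hence $D_0$ is a unit, and $w_0\in B_0$.
\end{proof}

\section{Signs of twisted L-values}
\label{sec:signs}

This section proves the theorems in the introduction. For a character $\psi$ with $\L(E,\psi,1)\ne0$, put
$$ U(\psi)=\frac{\nu(\LLL(E,\overline\psi))\cdot\#A_\psi(\QQ)[q^\infty]}{\GGG(E,\psi)\prod_v\nu(t_v(\psi))}. $$
The product is finite, by Proposition \ref{prop:unramified}.

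\begin{theorem}
\label{thm:main}
Let $E$ be an elliptic curve over $\QQ$, and let $q$ be an odd prime. As $\psi$ ranges over the characters with $\L(E,\psi,1)\ne0$, either $|U(\psi)|>1$ for all $\psi$, or $U(\psi)$ is a constant sign $u_{E,q}=\pm1$. If $\L(E,1)\ne0$, then $U(1)=\nu(\LLL(E)/\BSD(E))$.
\end{theorem}

\begin{proof}
It suffices to compare two characters. Choose $K_0$ of exponent $q$ such that both factor through $G=G_0\times\Gamma/\Gamma^q$. By Theorem \ref{thm:integral}, there is an element $w\in R=\ZZ_q[G]$ with $z_\psi=\psi(w)\bb_\psi$ for both characters. The local pairing of a point with a class is, up to a universal sign, the product of the logarithm and the conjugate of the dual exponential. Since $\tau(\psi)\tau(\overline\psi)=f$, (K1) gives
$$ \overline{\psi(w)}\,\ip{x_\psi,\bb_\psi}_q=\ip{x_\psi,z_\psi}_q=\pm\mu(f')\LLL(E,\overline\psi)\prod_{v\in S}\EEE_v(\overline\psi). $$
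By the definition of the local factors and \eqref{eq:unit},
$$ \prod_{v\in S}h_v(\psi)\sim\mu(f')\prod_{v\in S}t_v(\psi)\EEE_v(\overline\psi)\cdot(\text{a unit independent of }\psi). $$
So Proposition \ref{prop:global} gives $U(\psi)=\pm\nu(\overline{\psi(w)})$, with a sign independent of $\psi$. The residue of $\psi(w)\in\OO$ is independent of $\psi$. If it is zero, then $|U(\psi)|>1$ for both characters. Otherwise $U(\psi)$ is the same sign for both.

For the trivial character, $t_v(1)=c_v$ and $\#A_1(\QQ)[q^\infty]=\nu(\#E(\QQ)_{\mathrm{tors}}^2)$. The Cassels--Tate pairing on $\Sha(E)$ is alternating. So $\#\Sha(E)$ is a square, and $\Sha(E)[q^\infty]\otimes\OO$ has a submodule equal to its own orthogonal complement. Hence $\GGG(E,1)=\#\Sha(E)[q^\infty]^{(q-1)/2}=\nu(\#\Sha(E))$, which gives the last statement.
\end{proof}

\begin{corollary}
\label{cor:norm}
Let $\chi$ be a character of order $q$ and conductor coprime to $N$ such that $\L(E,1)\L(E,\chi,1)\ne0$. Assume that $\LLL(E)=\BSD(E)$. Then $\chi(N)^{(q-1)/2}\LLL(E,\chi)$ is real, and
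$$ \Nm^+\big(\chi(N)^{(q-1)/2}\LLL(E,\chi)\big)\equiv^\times\frac{\GGG(E,\chi)\prod_v\nu(t_v(\chi))}{\#A_\chi(\QQ)[q^\infty]}. $$
If the Birch--Swinnerton-Dyer conjecture also holds for $E/K$, then the left hand side is $u\sqrt{\BSD(E/K)/\BSD(E)}$, where $u=\pm1$ is the only sign compatible with this congruence.
\end{corollary}

\begin{proof}
The root number of $E$ is $1$, so the functional equation reads $\LLL(E,\chi)=\chi(N)\LLL(E,\overline\chi)$. Thus $x=\chi(N)^{(q-1)/2}\LLL(E,\chi)$ is real and $x\sim\LLL(E,\overline\chi)$. The congruence follows from $U(\chi)=U(1)=1$ and $\Nm^+(x)\equiv^\times\nu(x)$. By Artin formalism and the conductor--discriminant formula, $\Nm^+(x)^2$ is the quotient of the algebraic L-values of $E/K$ and $E/\QQ$, as in \cite[Theorem 38]{DEW21}. Finally, $-1\not\equiv^\times1$.
\end{proof}

\begin{corollary}
\label{cor:cubic}
Theorem \ref{thm:introcubic} holds.
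\end{corollary}

\begin{proof}
For $q=3$, the norm $\Nm^+$ is the identity, $\nu(t)\equiv^\times t$, and $\varpi\overline\varpi=3$. So this is Corollary \ref{cor:norm}, with the local factors given by Propositions \ref{prop:unramified} and \ref{prop:ramified}.
\end{proof}

\begin{remark}
The assumption over $\QQ$ is only used through $\LLL(E)\sim\BSD(E)$. If only the $q$-part of the conjecture is known for $E$, then the formula holds with $u_{E,q}$ equal to the Legendre symbol of $\LLL(E)/\BSD(E)$ modulo $q$.
\end{remark}

\begin{example}
Let $E$ be the curve 34a1, given by $y^2+xy=x^3-3x+1$, and let $\chi$ be the cubic character of conductor $7$ with $\chi(3)=\zeta$. Here $\Delta=2^6\cdot17$, $c_2=6$, $c_{17}=1$, $\LLL(E)=\tfrac16$, and $\#E(\FF_7)=12$. So $t_2=1-\zeta^2$ and $t_7=1-\zeta$. The group $A_\chi(\QQ)[3^\infty]$ has order $3$, since it contains $E(\QQ)[3]$ and embeds in $E(\FF_7)[3]$. Theorem \ref{thm:introcubic} gives $\LLL(E,\chi)\equiv^\times\GGG(E,\chi)$. On the other hand, Angdinata's congruence gives $\LLL(E,\chi)\equiv-2\bmod\varpi$. So $|\GGG(E,\chi)|=1$, the group $\Sha(A_\chi)[3^\infty]$ is trivial, and the two predictions for the sign agree.

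Now let $E'=E/E(\QQ)[3]$. It has discriminant $2^2\cdot17^3$, Tamagawa product $2$, and no rational $3$-torsion, and $\LLL(E',\chi)=3\LLL(E,\chi)$. Both sides of Angdinata's congruence vanish for $E'$. The local factors are $t_2=2$ and $t_7=1-\zeta$, so Theorem \ref{thm:introcubic} gives $\GGG(E',\chi)=\sqrt{-3}$. Thus the Gauss sum cannot be left out of the formula, even though $\Sha(E')$ is trivial.
\end{example}

\end{document}
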